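\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\I}{\mathcal{I}}
\renewcommand{\L}{\mathcal{L}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\fin}{fin}

\begin{document}
\title{\scshape On the intersection of nearly finitary matroids and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Aigner-Horev, Carmesin and Fr\"ohlich proved the matroid intersection
conjecture for every pair consisting of a nearly finitary matroid and the dual
of one. We give a short proof from the basic properties of infinite matroids.
It uses no union theorem, no augmenting paths and no rank function.

We also give short proofs of two further results of theirs: the conjecture
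implies the infinite Menger theorem, and it holds for finite-cycle matroids of
locally finite graphs without infinitely many disjoint rays. For the latter we
do not need their assumption of $2$-connectedness.
\end{abstract}

\section{Introduction}

Aharoni and Berger~\cite{AB} extended Menger's theorem to infinite graphs in the
form proposed by Erd\H{o}s. In place of an equality of cardinals, their theorem
provides a system of disjoint paths and a separator that uses one vertex of each
path and no other vertex.

Edmonds' matroid intersection theorem can be restated in the same spirit. Two
matroids $M$ and $N$ on a set $E$ have the \emph{intersection property} if there
are disjoint sets $J_1,J_2\subseteq E$ such that
\begin{equation}\label{eqn:witness}
J_1\cup J_2\in\I(M)\cap\I(N)
\qquad\text{and}\qquad
\cl_M(J_1)\cup\cl_N(J_2)=E.
\end{equation}
Nash-Williams conjectured that this holds whenever $M$ and $N$ are
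\emph{finitary}, that is, have no infinite circuits; see~\cite{AZ}.
Jo\'o~\cite{Joo} proved the conjecture for countable $E$. For general infinite
matroids, as axiomatized in~\cite{axioms}, a recent preprint~\cite{OpenAI} gives
a counterexample.

This paper concerns the positive results of Aigner-Horev, Carmesin and
Fr\"ohlich~\cite{ACF}, which place no restriction on the size of $E$.

\subsection{Our results}

We give simpler proofs of three theorems from~\cite{ACF}. The first connects the
two problems above.

\begin{thm}\label{thm:menger}
Suppose that any two finite-cycle matroids on a common ground set have the
intersection property. Then for every graph $G$ and all $S,T\subseteq V(G)$
there are disjoint $S$--$T$ paths from which an $S$--$T$ separator can be formed
by choosing one vertex on each.
\end{thm}

Call a set \emph{coverable} for a pair $(M_1,M_2)$ of matroids if it has the
form $I_1\cup I_2$ with $I_i\in\I(M_i)$. We may always take $I_1$ and $I_2$ to
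be disjoint. The second theorem applies in particular when the coverable sets
are the independent sets of a matroid.

\begin{thm}\label{thm:union}
Let $M$ and $N$ be matroids on $E$. If there is a maximal coverable set for
$(M,N^*)$, then $M$ and $N$ have the intersection property.
\end{thm}

A set is \emph{finitely independent} in $M$ if all its finite subsets are
independent. These sets are the independent sets of a finitary matroid
$M^{\fin}$. The matroid $M$ is \emph{nearly finitary} if every base of
$M^{\fin}$ can be turned into a base of $M$ by deleting finitely many elements.
The main theorem is the following.

\begin{thm}\label{thm:main}
Let $M$ and $N$ be matroids on $E$. If $M$ and $N^*$ are nearly finitary, then
$M$ and $N$ have the intersection property.
\end{thm}

In~\cite{ACF}, Theorem~\ref{thm:union} is proved by coloring an auxiliary
digraph and converting its paths into exchange chains. Theorem~\ref{thm:main}
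is then deduced from the nearly finitary union theorem, the main result of the
companion paper~\cite{union}. A shorter route is available through work of
Jo\'o~\cite[Section~5]{Joo}. He starts from a solution for the case where $M$
and $N^*$ are finitary, and repairs it along Edmonds' augmenting paths. A sum of
ranks of minors shows that the repair terminates.

Our proof needs neither a maximal coverable set nor a solution of the finitary
case. We first contract a maximal \emph{wave}, a set that is spanned in $M$ and
in $N^*$ by two disjoint subsets of itself. After this contraction, \emph{every
coverable set remains coverable when an element is added}. We use this fact
twice. It shows that all finite sets are coverable, and then compactness gives a
coverable set that misses only finitely many elements. Used again, it covers
those elements too.

The tools have earlier sources. Contracting a maximal wave is a technique of
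Aharoni and Ziv~\cite{AZ}. We use it in the packing/covering form of Bowler and
Carmesin~\cite{BC}, to whom Lemma~\ref{lem:pc} is due. They apply waves to other
classes of matroids, and quote~\cite{ACF} for the nearly finitary case. The
compactness step is standard and also appears in~\cite{union}.
Lemma~\ref{lem:exchange} is the usual outcome of an argument with exchange
chains, as in~\cite{union,BC}. Our proof of it adapts the edge replacement
argument for tree packing in Diestel's book~\cite[Section~3.5]{Diestel}. What we
add is the observation that, in the order just described, these tools prove
Theorem~\ref{thm:main} directly. All the lemmas are proved below.

Write $M_{FC}(G)$ for the \emph{finite-cycle matroid} of a graph or multigraph
$G$, in which the independent sets are the edge sets of forests. The next
result is proved in~\cite{ACF} when both graphs are $2$-connected and satisfy
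the hypotheses imposed here on $G$.

\begin{cor}\label{cor:graphs}
Let $G$ be a locally finite graph that does not contain infinitely many disjoint
rays, and let $H$ be any graph whose edges are identified with those of $G$.
Then $M_{FC}(H)$ and $M_{FC}(G)$ have the intersection property.
\end{cor}

Section~\ref{sec:pre} fixes notation and contains two routine lemmas.
Theorem~\ref{thm:menger} is proved in Section~\ref{sec:menger}, which is
independent of the rest. Theorems~\ref{thm:union} and~\ref{thm:main} are proved
in Section~\ref{sec:main}, and Corollary~\ref{cor:graphs} in
Section~\ref{sec:graphic}.

\section{Preliminaries}\label{sec:pre}

We follow~\cite{Diestel} for graphs and~\cite{axioms} for matroids. For a matroid
$M$ on $E$, we write $\I(M)$ for its set of independent sets, $\cl_M$ for its
closure operator and $M^*$ for its dual. A set $X$ \emph{spans} $Y$ if
$Y\subseteq\cl_M(X)$. We use the following basic facts; see~\cite{axioms}.

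\begin{enumerate}[(F1)]
\item Closure is monotone and idempotent. Every independent subset of a set $X$
extends to a base of $M|X$, and every such base spans $X$.
\item If $I$ is independent and $I+a$ is not, then $I+a$ contains a unique
circuit $C$. The set $C-a$ spans $a$, and $I+a-b$ is independent for every
$b\in C$.
\item A set is independent in $M^*$ if and only if its complement spans $E$
in~$M$.
\item Let $P\subseteq E$, let $Q=E\setminus P$, and let $B$ be a base of $M|P$.
A set $X\subseteq Q$ is independent in $M/P=(M^*|Q)^*$ if and only if $B\cup X$
is independent in $M$. Moreover, $\cl_{M/P}(X)=\cl_M(P\cup X)\setminus P$.
\end{enumerate}

The first lemma is known; see~\cite{union} and~\cite[Section~5]{Joo}.

\begin{lem}\label{lem:nearly}
A matroid $M$ is nearly finitary if and only if every finitely independent set
has a cofinite independent subset. If $M$ is nearly finitary, then so is every
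contraction $M/P$.
\end{lem}

\begin{proof}
The condition is necessary because every finitely independent set lies in a base
of $M^{\fin}$. It is sufficient because a base $X$ of $M^{\fin}$ spans $M$, so
that a cofinite independent subset of $X$ extends within $X$ to a base of $M$.

Now let $X$ be finitely independent in $M/P$, and let $B$ be a base of $M|P$.
Then $B\cup X$ is finitely independent in $M$. Among its cofinite independent
subsets choose $I$ with $|B\setminus I|$ minimum. If $b\in B\setminus I$, then
$I+b$ contains a circuit. This circuit has an element $x\notin B$, and $I+b-x$
contradicts the choice of $I$. Hence $B\subseteq I$, and $I\setminus B$ is a
cofinite subset of $X$ that is independent in $M/P$.
\end{proof}

A \emph{wave} for a pair $(M_1,M_2)$ of matroids on $E$ is a triple
$(P,S_1,S_2)$, where $S_1$ and $S_2$ are disjoint subsets of $P\subseteq E$ and
$S_i$ spans $P$ in $M_i$ for $i=1,2$. The second lemma is one direction
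of~\cite[Proposition~3.6]{BC}.

\begin{lem}\label{lem:pc}
Let $(P,S_1,S_2)$ be a wave for $(M,N^*)$ such that $Q=E\setminus P$ is
coverable for $(M/P,N^*/P)$. Then $M$ and $N$ have the intersection property.
\end{lem}

\begin{proof}
Partition $Q$ into $I_1\in\I(M/P)$ and $I_2\in\I(N^*/P)$. As $N^*/P=(N|Q)^*$,
the set $I_1$ contains a base $J_2$ of $N|Q$, by (F3). Let $J_1\subseteq S_1$ be
a base of $M|P$. Since $J_1$ avoids $S_2$, it is independent in
$(N^*|P)^*=N/Q$, again by (F3). Also $J_2\subseteq I_1$ is independent in $M/P$.
By (F4), the set $J_1\cup J_2$ is therefore independent in both $N$ and $M$. As
$J_1$ spans $P$ in $M$ and $J_2$ spans $Q$ in $N$, we have~\eqref{eqn:witness}.
\end{proof}

\section{From the intersection property to paths and separators}\label{sec:menger}

We use essentially the same two matroids and the same paths as~\cite{ACF}. There
the separator is found by modifying the partition of the common independent set.
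We keep the partition and draw its two parts on separate copies of the vertex
set.

\begin{proof}[Proof of Theorem~\ref{thm:menger}]
Let $G=(V,E)$. Let $M_S$ be the finite-cycle matroid of the multigraph obtained
by identifying the vertices of $S$ and keeping all edges. Define $M_T$ likewise.
Take $J_1,J_2$ as in~\eqref{eqn:witness} for $M_S$ and $M_T$. Since
$J_1\cup J_2$ is independent in both matroids, $F=(V,J_1\cup J_2)$ is a forest
in which each component has at most one vertex in $S$ and at most one in $T$.
So the set $\L$ of all $S$--$T$ paths in $F$, trivial ones included, consists of
disjoint paths.

Define a graph $H$ with two vertices $v',v''$ for each $v\in V$. Its edges are
$u'v'$ for $uv\in J_1$, $u''v''$ for $uv\in J_2$, and a \emph{rung} $v'v''$ for
each $v\in V$. Contracting the rungs gives $F$, so $H$ is a forest whose
components correspond to those of $F$. The paths in $H$ from
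$S'=\{s':s\in S\}$ to $T''=\{t'':t\in T\}$ thus correspond bijectively, under
this contraction, to the paths in $\L$. Each of them contains a rung. Delete one
rung $x'x''$ from each, and let $X$ be the set of the corresponding vertices $x$.
Then $X$ consists of one vertex from each path in $\L$.

Color a vertex of $H$ red if it can still be reached from $S'$, and blue
otherwise. Then $S'$ is red and $T''$ is blue. For $v\in V\setminus X$, the
vertices $v'$ and $v''$ have the same color; give this color to $v$.

Let $uv$ be an edge of $G-X$. If $J_1$ spans $uv$ in $M_S$, then in $(V,J_1)$
the vertices $u$ and $v$ are joined to each other or are both joined to $S$. In
either case $u'$ and $v'$ have the same color. Otherwise $J_2$ spans $uv$ in
$M_T$, and in the same way $u''$ and $v''$ have the same color. Hence every path
in $G-X$ is monochromatic. Since $S\setminus X$ is red and $T\setminus X$ is
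blue, $X$ separates $S$ from $T$.
\end{proof}

\section{From waves to the intersection property}\label{sec:main}

Theorems~\ref{thm:union} and~\ref{thm:main} follow, independently of each other,
from one lemma: an element that cannot be added to a coverable set lies in a
wave.

\begin{lem}\label{lem:exchange}
Let $M_1$ and $M_2$ be matroids on $E$, let $I_1\in\I(M_1)$ and $I_2\in\I(M_2)$
be disjoint, and let $e\in E$. If $U=(I_1\cup I_2)+e$ is not coverable, then
there is a wave of the form $(P,I_1\cap P,I_2\cap P)$ with $e\in P$.
\end{lem}

\begin{proof}
A \emph{position} $(A_1,A_2,a)$ is a partition of $U$ into sets
$A_i\in\I(M_i)$ and one \emph{spare} element $a$. As $U$ is not coverable,
$A_i+a$ contains a circuit $C_i$ of $M_i$ for both $i$. A \emph{move} chooses
$i$ and $b\in C_i-a$, replaces $A_i$ by $A_i+a-b$, and makes $b$ the spare
element. By (F2) the result is again a position.

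Let $P$ be the set of spare elements of the positions that can be reached from
$(I_1,I_2,e)$ in finitely many moves. In particular $e\in P$. Every reachable
position satisfies $C_1\cup C_2\subseteq P$, and hence
\begin{equation}\label{eqn:spare}
a\in\cl_{M_i}(A_i\cap P)\qquad\text{for } i=1,2.
\end{equation}
It also satisfies
\begin{equation}\label{eqn:invariant}
A_i\cap P\subseteq\cl_{M_i}(I_i\cap P)\qquad\text{for } i=1,2.
\end{equation}
Indeed, this is true at the start. If it is true before a move, then
$a\in\cl_{M_i}(I_i\cap P)$ by~\eqref{eqn:spare}, and $a$ is the only element
that the move can add to $A_i$.

By~\eqref{eqn:spare} and~\eqref{eqn:invariant}, the set $I_i\cap P$ spans every
element of $P$ in $M_i$.
\end{proof}

In the next two proofs we put $M_1=M$ and $M_2=N^*$.

\begin{proof}[Proof of Theorem~\ref{thm:union}]
Partition a maximal coverable set into $I_1\in\I(M_1)$ and $I_2\in\I(M_2)$. For
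each $e\in E\setminus(I_1\cup I_2)$, let $P_e$ be the set given by
Lemma~\ref{lem:exchange}, and let $P$ be the union of these sets. Then
$I_i\cap P$ spans every $P_e$ in $M_i$, so $(P,I_1\cap P,I_2\cap P)$ is a wave.
By (F4), the set $I_i\setminus P$ is independent in $M_i/P$. These two sets
cover $E\setminus P$, so Lemma~\ref{lem:pc} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Order the waves for $(M_1,M_2)$ by inclusion in each coordinate. The
coordinatewise union of a chain of waves is a wave, so Zorn's lemma gives a
maximal wave $(P,S_1,S_2)$. Put $Q=E\setminus P$. From now on, `coverable'
refers to $(M_1/P,M_2/P)$. By Lemma~\ref{lem:pc} it suffices to show that $Q$ is
coverable. We claim that
\begin{equation}\label{eqn:add}
\text{if $U\subseteq Q$ is coverable and $e\in Q$, then $U+e$ is coverable.}
\end{equation}
If not, Lemma~\ref{lem:exchange} gives a wave $(P',S_1',S_2')$ for
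$(M_1/P,M_2/P)$ with $e\in P'$. In $M_i$, the set $S_i\cup S_i'$ spans
$P\cup S_i'$, which spans $P'$ by (F4). So
$(P\cup P',S_1\cup S_1',S_2\cup S_2')$ is a larger wave for $(M_1,M_2)$, a
contradiction.

By~\eqref{eqn:add}, every finite set $F\subseteq Q$ is coverable. In other
words, the closed subset
\[
K_F=\{c : F\cap c^{-1}(i)\in\I(M_i/P)\text{ for } i=1,2\}
\]
of the compact space $\{1,2\}^Q$ is non-empty. Since
$K_{F\cup F'}\subseteq K_F\cap K_{F'}$, some $c$ lies in every $K_F$. Then
$c^{-1}(i)$ is finitely independent in $M_i/P$. By Lemma~\ref{lem:nearly}, it
becomes independent in $M_i/P$ after finitely many elements are deleted. Thus
some cofinite subset of $Q$ is coverable. Adding the missing elements one at a
time by~\eqref{eqn:add}, we find that $Q$ is coverable.
\end{proof}

\section{The finite-cycle matroids}\label{sec:graphic}

In~\cite{ACF}, the application to graphs passes through algebraic-cycle and
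topological-cycle matroids. We check the hypothesis of Theorem~\ref{thm:main}
in the graph itself.

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
As $M_{FC}(H)$ is finitary, we need only show that $M_{FC}(G)^*$ is nearly
finitary. By (F3), an edge set is independent in $M_{FC}(G)^*$ if and only if
its deletion disconnects no component of $G$.

Let $X$ be finitely independent in $M_{FC}(G)^*$. The edges of $G$ leaving a
finite component of $G-X$ form a finite subset of $X$. Deleting them disconnects
no component of $G$, so there are no such edges. Each infinite component of
$G-X$ contains a ray, by K\"onig's infinity lemma, so there are only finitely
many infinite components. For every two of them that are adjacent in $G$, choose
one edge between them. The chosen edges form a finite set $F\subseteq X$, and
deleting $X\setminus F$ disconnects no component of $G$. Hence $X\setminus F$ is
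independent in $M_{FC}(G)^*$, which is therefore nearly finitary by
Lemma~\ref{lem:nearly}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
R.~Aharoni and E.~Berger.
Menger's theorem for infinite graphs.
\emph{Invent. Math.} 176 (2009), 1--62.

\bibitem{AZ}
R.~Aharoni and R.~Ziv.
The intersection of two infinite matroids.
\emph{J. London Math. Soc.} 58 (1998), 513--525.

\bibitem{union}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich.
Infinite matroid union.
arXiv:1111.0602.

\bibitem{ACF}
E.~Aigner-Horev, J.~Carmesin and J.-O.~Fr\"ohlich.
On the intersection of infinite matroids.
\emph{Discrete Math.} 341 (2018), 1582--1596.
We refer to the version of 9 July 2012, arXiv:1111.0606.

\bibitem{BC}
N.~Bowler and J.~Carmesin.
Matroid intersection, base packing and base covering for infinite matroids.
\emph{Combinatorica} 35 (2015), 153--180. arXiv:1202.3409.

\bibitem{axioms}
H.~Bruhn, R.~Diestel, M.~Kriesell, R.~Pendavingh and P.~Wollan.
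Axioms for infinite matroids.
\emph{Adv. Math.} 239 (2013), 18--46.

\bibitem{Diestel}
R.~Diestel.
\emph{Graph Theory}, second edition.
Springer, 2000.

\bibitem{Joo}
A.~Jo\'o.
Proof of Nash-Williams' intersection conjecture for countable matroids.
\emph{Adv. Math.} 380 (2021), 107608. arXiv:1912.13253.

\bibitem{OpenAI}
OpenAI.
A counterexample to the infinite matroid packing/covering conjecture.
Preprint, 24 September 2026, \url{https://github.com/openai/math}.

\end{thebibliography}

\end{document}
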